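\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hG}{\widehat{G}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[A short construction of Satake parameters]{A short construction of Satake parameters for parahoric-spherical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

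\begin{abstract}
We give a short proof of Haines's theorem on Satake parameters for representations with parahoric fixed vectors, in its corrected form, for every connected reductive group over a nonarchimedean local field. The injectivity asserted in the original statement is false in general. We determine the adjoint groups for which it holds, and we recover a parametrization for all groups by retaining a nilpotent element.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field $F$ whose residue field has $q$ elements. Write $I$ for the inertia group of $F$, $\Phi$ for a geometric Frobenius element, and $\hG$ for the complex dual group. For a parahoric subgroup $J \subset G(F)$, the irreducible smooth representations having a nonzero $J$-fixed vector form a set $\Pi(G/F,J)$ of isomorphism classes. Haines \cite{H15} attached to each of them a \emph{Satake parameter} in
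$$
\mathfrak X := [\hG^I \rtimes \Phi]_{\rm ss}/\hG^I,
$$
the set of semisimple elements of $\hG^I \rtimes \Phi$ modulo conjugation by $\hG^I$.

The parameter is easy to write down. Let $M = {\rm Cent}_G(A)$ be a minimal $F$-Levi subgroup, let $2\rho$ be the sum of the positive coroots of $\hM$, and put $\delta = (2\rho)(q^{1/2})$. The supercuspidal support of $\pi \in \Pi(G/F,J)$ is a point $z$ of the variety $(Z(\hM)^I)_\Phi/W(G,A)$, and
$$
s(\pi) = \delta z \rtimes \Phi .
$$
Let $S(G) \subseteq \mathfrak X$ be the set of classes of all such elements, for $z \in Z(\hM)^I$.

Part (A) of \cite[Thm.~1.1]{H15} asserts that $s : \Pi(G/F,K) \to S(G)$ is bijective when $K$ is a special maximal parahoric subgroup. \emph{In that form the assertion cannot be proved, because it is false.}

\begin{example} \label{SO5}
Let $G$ be the non-split inner form of the split group ${\rm SO}_5$. Then $M$ is the product of ${\rm GL}_1$ and an anisotropic ${\rm SO}_3$, and $\hM = {\rm GL}_1 \times {\rm Sp}_2 \subset \hG = {\rm Sp}_4$, with trivial Galois action. Thus $\Pi(G/F,K)$ is the set of pairs $(a,\eta) \in \CC^\times \times \{\pm 1\}$ modulo $(a,\eta) \sim (a^{-1},\eta)$. The parameter of $(a,\eta)$ has eigenvalues $a, a^{-1}, \eta q^{1/2}, \eta q^{-1/2}$. So the non-isomorphic representations $(-q^{1/2},1)$ and $(q^{1/2},-1)$ have the same parameter.
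\end{example}

The faulty step is \cite[Lemma 8.2]{H15}. Its proof uses a bijection $W(G,A) \to W(G^*,A^*)/W(M^*,A^*)$, but in the example these sets have $2$ and $4$ elements. In the correction \cite{H17}, Haines replaced the closed immersion claimed in that lemma by a morphism which is finite and birational onto its image, and which is a closed immersion for inner forms of ${\rm GL}_n$. We prove the theorem so corrected, with no restriction on $G$ or $F$.

\begin{theorem} \label{main_thm}
The set $\mathfrak X$ is canonically an affine variety, $S(G)$ is a closed subvariety, and $s : \Pi(G/F,J) \to S(G)$ is independent of all choices. Moreover:
\begin{enumerate}
\item[(A)] If $J = K$ is a special maximal parahoric subgroup, then
$$
s : \Pi(G/F,K) = (Z(\hM)^I)_\Phi/W(G,A) \longrightarrow S(G)
$$
is finite, surjective and birational, and is the normalization of $S(G)$. It is an isomorphism if $G$ is quasi-split or an inner form of ${\rm GL}_n$.
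\item[(B)] The equality $S(G) = \mathfrak X$ holds exactly when $G$ is quasi-split.
\item[(C)] We have $\varphi_\pi(\Phi) = s(\pi)$ in $[\hG \rtimes \Phi]_{\rm ss}/\hG$ for every local Langlands correspondence $\pi \mapsto \varphi_\pi$ with the standard properties {\rm (L1)--(L3)} of $\S\ref{LLC_sec}$.
\end{enumerate}
\end{theorem}

In \cite{H15}, item (C) is a conjecture, and it is conditional here too. It has been proved by Q.~Li \cite{Li} for the Fargues--Scholze parameters over $p$-adic fields.

Two further results show how much of the original (A) can be saved. Call $(x,N)$ an \emph{$\hM$-regular pair} if $x \in [\hM^I \rtimes \Phi]_{\rm ss}$, if $N$ is an $I$-fixed principal nilpotent element of $\Lie \hM$, and if $\Ad(x)N = qN$. This is a variant of the notion used in \cite[Thm.~1.3]{H15}. Let $\widetilde S(G)$ be the set of $\hG^I$-conjugacy classes of such pairs.

\begin{theorem} \label{pair_thm}
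For every $G$ there is a canonical bijection $\Pi(G/F,K) \to \widetilde S(G)$ whose composition with $(x,N) \mapsto x$ is $s$.
\end{theorem}

\begin{theorem} \label{inj_thm}
Write $G_{\rm ad} = \prod_i {\rm Res}_{E_i/F}\, G_i$ with $G_i$ absolutely simple. Then $s : \Pi(G/F,K) \to S(G)$ is bijective if each $G_i$ is of one of the following kinds:
\begin{enumerate}
\item[(i)] quasi-split;
\item[(ii)] an inner form of ${\rm PGL}_n$;
\item[(iii)] an inner form of an unramified, non-split group over $E_i$.
\end{enumerate}
If $G$ is adjoint, this condition is also necessary.
\end{theorem}

We briefly compare with earlier work. For unramified groups Theorem \ref{main_thm} is classical \cite{Bor}, and tamely ramified quasi-split groups were treated by Mishra \cite{Mis} and Zhu \cite{Zhu}. The general argument of \cite{H15} has two large ingredients. One is a structure theory for $\hG^I$ (reductivity, root groups, Weyl group, components), proved by going through the diagram automorphisms. The other is the theory of normalized transfer homomorphisms between $G$ and its quasi-split inner form. We need neither. In place of the first we use only that $\hG^I$ acts transitively on the $I$-fixed points of the flag variety. In place of the second we use one exact sequence, and the fact that the simple roots of $\hM$ are its only roots taking the value $q$ at $\delta$. Classification enters only in Theorem \ref{inj_thm}, on which nothing else depends.

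Our description of \cite{H17} is taken from the account of its Lemmas $8.2'$ and $2.6$ in \cite[$\S2$]{vdH}. We have not seen the text of \cite{H17}, and we claim no priority for the failure of injectivity, or for any step that may also appear there.

The article is arranged as follows. After fixing notation in $\S\ref{notation_sec}$, we prove parts (A) and (B) of Theorem \ref{main_thm} in $\S\S\ref{first_sec}$--$\ref{construction_sec}$. Theorems \ref{pair_thm} and \ref{inj_thm} are proved in $\S\ref{second_sec}$ and $\S\ref{inj_sec}$, and part (C) in $\S\ref{LLC_sec}$.

\section{Notation and conventions} \label{notation_sec}

Let $\Gamma = {\rm Gal}(F^s/F)$. Parahoric subgroups are the connected ones of Bruhat--Tits. Fix a maximal $F$-split torus $A$, with centralizer $M$, and an $F$-parabolic subgroup $P$ with Levi factor $M$. Normalized induction is denoted $i_P^G$. Over $F^s$, choose a maximal torus $T \subset M$ and a Borel subgroup $B$ of $G$ with $T \subset B \subset P$.

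The group $\Gamma$ acts on $\hG$ through a finite quotient $\overline\Gamma$, which is generated by $I$ and $\Phi$, and it preserves a splitting $(\hT, \hB, \{X_\alpha\}_{\alpha \in \Delta})$. Semisimplicity is understood in $\hG \rtimes \overline\Gamma$. Let $\hU$ be the unipotent radical of $\hB$ and $\hW$ the Weyl group. The group $\hM$ is the standard Levi subgroup attached to a $\Gamma$-stable subset $\Delta_M \subseteq \Delta$, and $G$ is quasi-split exactly when $\Delta_M = \emptyset$. Put $\hB_M = \hB \cap \hM$ and
\begin{align*}
Y^* &= (\hT^I)_\Phi, & W^* &= \hW^\Gamma, \\
Y &= (Z(\hM)^I)_\Phi, & W &= \{ w \in W^* \mid w\Delta_M = \Delta_M \}.
\end{align*}
The element $\delta = (2\rho)(q^{1/2})$ of $\hT^\Gamma$ is fixed by $W$, and
\begin{equation} \label{height}
\beta(\delta) = q^{{\rm ht}(\beta)} \quad \text{for every root $\beta$ of $\hM$.}
\end{equation}
The torus $\hA := Z(\hM)^{\Gamma,\circ}$ has centralizer $\hM$ in $\hG$, since a multiple of the sum of the fundamental coweights indexed by $\Delta \smallsetminus \Delta_M$ is a cocharacter of $\hA$.

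We use three classical facts about algebraic groups.
\begin{enumerate}
\item[(F1)] The splitting determines a representative $n_w$ of each $w \in \hW$ \cite[9.3.3]{Sp}. Hence $\gamma(n_w) = n_{\gamma(w)}$ for $\gamma \in \Gamma$.
\item[(F2)] A semisimple automorphism of a connected linear algebraic group, reductive or not, preserves a Borel subgroup and a maximal torus of it \cite[Thm.~7.5]{St}.
\item[(F3)] A principal nilpotent element of a complex reductive Lie algebra lies in exactly one Borel subalgebra. A sum of positive root vectors is principal exactly when all its simple root components are nonzero \cite[$\S5$]{Kos}.
\end{enumerate}

\section{First parametrization: supercuspidal supports} \label{first_sec}

Our input from $p$-adic representation theory is older than \cite{H15}, and is also the starting point there.
\begin{enumerate}
\item[(R1)] The Kottwitz homomorphism is a surjection $M(F) \to X^*(Y)$, compatible with $F$-automorphisms of $M$ \cite[$\S7$]{Ko97}. So $Y$ is identified with a group of characters $\chi_z$ of $M(F)$, called \emph{weakly unramified}.
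\item[(R2)] Each $\pi \in \Pi(G/F,J)$ is a subquotient of some $i_P^G(\chi_z)$ \cite[$\S11.5$]{H14}. Two such induced representations have the same irreducible subquotients if their characters are $W(G,A)$-conjugate, and have none in common otherwise \cite[Thm.~2.9]{BZ}.
\item[(R3)] For $K$ special maximal, $i_P^G(\chi_z)^K$ is one-dimensional, by the Iwasawa decomposition \cite[Cor.~9.1.2]{HRo}.
\end{enumerate}

The following identification is standard.

\begin{lemma} \label{Weyl_lem}
We have $W(G,A) = W$, compatibly with the actions on $Y$.
\end{lemma}

\begin{proof}
Each element of $(N_G(M)/M)(F^s)$ has a representative normalizing $T$ and $B \cap M$, unique modulo $T$. This identifies that group with the stabilizer of $\Delta_M$ in $\hW$. The identification is $\Gamma$-equivariant, because $\gamma \in \Gamma$ acts on the based root datum as ${\rm Int}(m_\gamma) \circ \gamma$ with $m_\gamma \in M(F^s)$. Thus $W = (N_G(M)/M)(F)$. This group acts freely on the set of $F$-parabolic subgroups with Levi factor $M$, and its subgroup $W(G,A)$ acts transitively, so the two are equal. Their actions on $Y$ agree by (R1).
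\end{proof}

By (R2) we obtain a map
\begin{equation} \label{support}
\Pi(G/F,J) \longrightarrow Y/W .
\end{equation}
\emph{It is bijective when $J = K$}: taking $K$-invariants is exact, so by (R3) each $i_P^G(\chi_z)$ has exactly one $K$-spherical irreducible subquotient.

\section{The parameter space} \label{space_sec}

This section uses only the $\Gamma$-stable splitting, so it applies equally to $\hM$.

\begin{lemma} \label{flag_lem}
The group $\hG^I$ acts transitively on the set of $I$-stable Borel subgroups of $\hG$. The group $\hB^{I,\circ}$ is a Borel subgroup of $\hG^{I,\circ}$, with maximal torus $\hT^{I,\circ}$.
\end{lemma}

\begin{proof}
A point of $\hG/\hB$ is uniquely of the form $u n_w \hB$ with $w \in \hW$ and $u \in \hU \cap n_w \hU^- n_w^{-1}$. If $I$ fixes the point, then by (F1) and uniqueness it fixes $w$ and $u$, so $u n_w \in \hG^I$. This proves transitivity. It follows that $\hG^I/\hB^I = (\hG/\hB)^I$ is projective, so the connected solvable group $\hB^{I,\circ}$ is a Borel subgroup. The last claim follows from $\hB^I = \hT^I \ltimes \hU^I$.
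\end{proof}

\begin{prop} \label{space_prop}
\begin{enumerate}
\item[(a)] Let $H$ be $\hG$ or $\hB$. Every semisimple $x \in H^I \rtimes \Phi$ is $H^I$-conjugate to an element of $\hT^I \rtimes \Phi$.
\item[(b)] Let $t, t' \in \hT^I$, and suppose $g \in \hG^I \cap \hB w \hB$ conjugates $t \rtimes \Phi$ to $t' \rtimes \Phi$. Then $w \in W^*$, and $w(t) = t'$ in $Y^*$.
\item[(c)] The map $t \mapsto t \rtimes \Phi$ induces a bijection $Y^*/W^* \to \mathfrak X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply (F2) to the action of $x$ on $H^{I,\circ}$. By Lemma \ref{flag_lem}, we may conjugate $x$ so that it normalizes $\hB^{I,\circ}$ and $\hT^{I,\circ}$. Now $\hT$ is the centralizer in $\hG$ of $\hT^{I,\circ}$, because the sum of the positive coroots is an $I$-fixed regular cocharacter. Also $\hB$ is the only Borel subgroup of $\hG$ containing $\hB^{I,\circ}$, by (F3) applied to the $I$-fixed element $\sum_{\alpha \in \Delta} X_\alpha$. Hence $x$ normalizes $\hT$ and $\hB$. So does $\Phi$, and therefore $x \in \hT^I \rtimes \Phi$.

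(b) This is the usual Bruhat argument, as in \cite[$\S6$]{Bor}, \cite{Mis} and \cite[$\S5$]{H15}. There is a unique $n \in N_{\hG}(\hT)$ with $g \in \hU n \hU$. By uniqueness $n$ is $I$-fixed, and the equation $gt = t'\Phi(g)$ gives $nt = t'\Phi(n)$. So $w$ is fixed by $I$ and $\Phi$. Writing $n = a n_w$ with $a \in \hT^I$, we get $t' = a\, w(t)\, \Phi(a)^{-1}$.

(c) The element $t \rtimes \Phi$ is semisimple because a power of it lies in $\hT$. Conjugation by $\hT^I$ and by the $n_w$ with $w \in W^*$ shows that the map is well defined. It is surjective by (a) and injective by (b).
\end{proof}

As in \cite{H15}, we give $\mathfrak X$ the structure of the affine variety $Y^*/W^*$.

\section{Construction of parameters} \label{construction_sec}

For a $\Gamma$-orbit $o \subseteq \Delta_M$ and $t \in \hT^I$, put $\nu_o(t) = \prod_\alpha \alpha(t)$, where $\alpha$ runs over representatives of the $I$-orbits in $o$.

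\begin{lemma} \label{exact_lem}
The characters $\nu = (\nu_o)_o$ give an exact sequence
$$
1 \longrightarrow Y \longrightarrow Y^* \stackrel{\nu}{\longrightarrow} (\CC^\times)^{\Delta_M/\Gamma} \longrightarrow 1 .
$$
\end{lemma}

(Compare \cite[Rem.~11.12.2]{H14} for the injectivity, and \cite[Lemma 3.2]{HL} for the analogue with $Z(\hG)$.)

\begin{proof}
The roots in $\Delta_M$ define a $\Gamma$-equivariant surjection $\hT \to R := (\CC^\times)^{\Delta_M}$ with kernel $Z(\hM)$. For each subgroup $\Theta \subseteq \overline\Gamma$,
\begin{equation} \label{lift}
\hT^\Theta \longrightarrow R^\Theta = (\CC^\times)^{\Delta_M/\Theta} \quad \text{is surjective.}
\end{equation}
Indeed, an element of $R^\Theta$ has the form $r^{|\Theta|}$ with $r \in R^\Theta$, and if $t$ lifts $r$ then $\prod_{\theta \in \Theta} \theta(t)$ lifts $r^{|\Theta|}$. So $1 \to Z(\hM)^I \to \hT^I \to R^I \to 1$ is exact, and stays exact on $\Phi$-invariants. By the snake lemma it stays exact on $\Phi$-coinvariants, and this is the stated sequence.
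\end{proof}

\begin{defn}
Let $\tau : Y/W \to Y^*/W^* = \mathfrak X$ be the morphism induced by $z \mapsto \delta z$. Its image is $S(G)$, and $s$ is the composition of (\ref{support}) with $\tau$.
\end{defn}

These objects are canonical. Indeed, $(A,P)$ is unique up to $G(F)$-conjugacy and then $(T,B)$ is unique up to $M(F^s)$-conjugacy; these conjugations do not change $\pi$ or the canonical based root datum. Any two $\Gamma$-stable splittings are conjugate under $\hG^\Gamma$ \cite[1.7]{Ko84}, which acts trivially on $\mathfrak X$. The objects are also those of Haines: by \cite[$\S11$]{H15} his normalized transfer is translation by $\delta_{B^*_{M^*}}^{-1/2}$, which is our $\delta$.

\begin{lemma} \label{key_lem}
Suppose $w \in W^*$ normalizes $\hM$, and $w(\delta z) = \delta z'$ in $Y^*$ for some $z, z' \in Y$. Then $w \in W$ and $z' = w(z)$.
\end{lemma}

\begin{proof}
Since $w$ preserves $Y = \ker \nu$, we have $\nu(w\delta) = \nu(\delta)$. Both $w\delta$ and $\delta$ are $\Gamma$-fixed, and the roots take positive real values on them. Hence $\alpha(w\delta) = \alpha(\delta) = q$ for all $\alpha \in \Delta_M$. By (\ref{height}), the root $w^{-1}\alpha$ of $\hM$ is simple. Thus $w \in W$, so $w\delta = \delta$ and $z' = w(z)$.
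\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}, parts {\rm (A)} and {\rm (B)}]
By Lemma \ref{exact_lem}, $z \mapsto \delta z$ is a closed immersion $Y \to Y^*$ of codimension $|\Delta_M/\Gamma|$. The quotient map $Y^* \to \mathfrak X$ is finite. So $\tau$ is finite, and $S(G)$ is closed of codimension $|\Delta_M/\Gamma|$. If $\Delta_M = \emptyset$, then $\tau$ is the identity. This proves (B), and (A) for quasi-split groups.

For $w \in W^*$, consider the closed set $Y_w = \{ z \in Y \mid w(\delta z) \in \delta Y \}$. We claim that
\begin{equation} \label{stab}
\text{if $Y_w$ contains a connected component of $Y$, then $w \in W$.}
\end{equation}
Indeed, $w$ then preserves $Y^\circ$. Under the identification $\Lie Y^* = (\Lie \hT)^\Gamma$, it therefore preserves $\Lie Y = \Lie \hA$. So $w$ normalizes the centralizer $\hM$ of $\hA$, and Lemma \ref{key_lem} applies.

Hence the complement of $\bigcup_{w \notin W} Y_w$ is open and dense in $Y$. For $z$ in this complement, the fiber of $\tau$ through $z$ is a single point. As we are in characteristic zero, $\tau$ is birational onto $S(G)$. Since $Y/W$ is normal, it is the normalization.

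Finally, let $G = {\rm GL}_m(D)$, with $D$ a central division algebra of degree $d$. Then $Y = (\CC^\times)^m$ and $W = S_m$. For $z = (z_1, \dots, z_m)$ and $k \in \mathbb Z$ we have, in ${\rm GL}_{md}(\CC)$,
\begin{equation} \label{power}
{\rm tr}\big((\delta z)^k\big) = \Big( \sum_{j=1}^d q^{k(d+1-2j)/2} \Big) (z_1^k + \cdots + z_m^k).
\end{equation}
The first factor is positive, and the power sums generate $\CC[Y]^W$. So $\tau$ is a closed immersion.
\end{proof}

\section{Second parametrization: proof of Theorem \ref{pair_thm}} \label{second_sec}

Keeping a nilpotent element as part of a cuspidal support is a familiar device on the Galois side; see \cite{AMS}. The use of heights below follows \cite[Lemma 4.9]{H15}, and the use of a maximal torus in a centralizer is as in \cite[3.6]{Bor}.

Put $e = \sum_{\alpha \in \Delta_M} X_\alpha$. For $z \in Z(\hM)^I$, the pair $p_z = (\delta z \rtimes \Phi, e)$ is $\hM$-regular. In view of (\ref{support}), it is enough to show that $z \mapsto p_z$ induces a bijection $Y/W \to \widetilde S(G)$. This map is canonical for the same reasons as $\tau$.

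\smallskip
\noindent\emph{The map is well defined.} Conjugation by $a \in Z(\hM)^I$ replaces $z$ by $z a \Phi(a)^{-1}$. If $w \in W$, then $\Ad(n_w)e = \sum_{\alpha \in \Delta_M} c_\alpha X_\alpha$ with $(c_\alpha) \in R^\Gamma$. So by (\ref{lift}) some element of $\hT^\Gamma n_w$ fixes $e$, and it carries $p_z$ to $p_{w(z)}$.

\smallskip
\noindent\emph{It is surjective.} Let $(x,N)$ be $\hM$-regular. The unique Borel subgroup of $\hM$ whose Lie algebra contains $N$ is stable under $I$ and $x$. By Lemma \ref{flag_lem} for $\hM$, we may assume it is $\hB_M$, so that $x \in \hB_M^I \rtimes \Phi$. By Proposition \ref{space_prop}(a), we may further assume $x = t \rtimes \Phi$ with $t \in \hT^I$. By (F3) and (\ref{lift}), after conjugating by $\hT^I$ the component of $N$ of height one is $e$. Then $\Ad(x)N = qN$ gives $\alpha(t) = q$ for $\alpha \in \Delta_M$, that is, $t = \delta z$ with $z \in Z(\hM)^I$. In height $h$, the element $x$ acts on $\Lie \hM$ as $q^h \Phi$, whose eigenvalues have absolute value $q^h$. Hence $N = e$.

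\smallskip
\noindent\emph{It is injective.} We first check that $\hA$ is a maximal torus in the stabilizer $C_z \subseteq \hG^I$ of $p_z$. A torus of $C_z$ containing $\hA$ lies in $\hM$ and fixes $e$. By (F3) it lies in $\hB_M$. Looking at height one shows that it lies in $Z(\hM) \times (\hU \cap \hM)$, hence in $Z(\hM)$. It is $I$-fixed and commutes with $\delta z \rtimes \Phi$, so it equals $\hA$.

Now suppose $g \in \hG^I$ carries $p_z$ to $p_{z'}$. Multiplying $g$ by an element of $C_{z'}$, we may assume that it normalizes $\hA$, hence $\hM$. Then $g \in \hM n_v$ for some $v \in \hW$ preserving $\Delta_M$. The Bruhat decomposition of $\hM$ gives $g \in \hB_M w \hB_M$ for some $w \in \hW$ normalizing $\hM$. By Proposition \ref{space_prop}(b), $w \in W^*$ and $w(\delta z) = \delta z'$ in $Y^*$. By Lemma \ref{key_lem}, $z$ and $z'$ have the same image in $Y/W$. \qed

\section{Proof of Theorem \ref{inj_thm}} \label{inj_sec}

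The map $s$ is injective on $\Pi(G/F,K)$ exactly when the following holds:
\begin{equation} \label{star}
\text{if $w \in W^*$ and both $t$ and $w(t)$ lie in $\delta Y$, then $w(t) \in Wt$.}
\end{equation}
Here $\delta Y$ is the fiber of $\nu$ through $\delta$, and by (\ref{stab}) its stabilizer in $W^*$ is $W$.

\subsection{Reductions}
Let $\hT_{\rm sc}$ be the maximal torus of the dual group of $G_{\rm ad}$. The proof of (\ref{lift}), applied to $\hT_{\rm sc}$ and $\Delta$, shows that any $t \in \hT^I$ is the product of an element of $Z(\hG)^I$ and the image of an element of $\hT^I_{\rm sc}$. The first factor is fixed by $W^*$ and killed by $\nu$. So (\ref{star}) for $G_{\rm ad}$ implies (\ref{star}) for $G$.

Condition (\ref{star}) holds for a product exactly when it holds for each factor. It is also unchanged by Weil restriction. Indeed, if $G = {\rm Res}_{E/F}\,G'$ and $E/F$ has residue degree $f$, then $\hT^I$ is a product of $f$ copies of $(\widehat{T'})^{I_E}$, permuted cyclically by $\Phi$. Multiplying the components identifies $Y \subseteq Y^*$ and the action of $W^*$ with their counterparts for $G'$, and it sends $\delta$ to $(2\rho')(q^{f/2})$.

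So assume $G$ is adjoint, absolutely simple and not quasi-split. The possible sets $\Delta_M$ are listed by Tits \cite[Table II]{T66}, \cite[$\S4$]{T79}. We number the simple roots of $\hG$ as in \cite{Bou}. The inner forms of split groups are the groups ${\rm PGL}_m(D)$ and those in the table of $\S\ref{bad}$. In the remaining cases $\Gamma$ acts on $\hG$ through a quadratic extension, and we have one of
\begin{itemize}
\item type ${}^2\!A_{2n-1}$, $n \geq 2$, with $\Delta_M = \{\alpha_n\}$;
\item type ${}^2\!D_n$, $n \geq 4$, with $\Delta_M$ consisting of the $\alpha_i$ for odd $i \leq n-1$, together with $\alpha_n$ if $n$ is even.
\end{itemize}

\subsection{Cases where $s$ is injective}
For ${\rm PGL}_m(D)$, the group $Y$ is a closed $S_m$-stable subgroup of $(\CC^\times)^m$, and (\ref{power}) applies as before.

For unramified ${}^2\!A_{2n-1}$, the lattice $X^*(Y^*) = X^*(\hT)^\Phi$ is generated by the $n$ roots $\varepsilon_i - \varepsilon_{2n+1-i}$ $(i \le n)$ and their half-sum. So $Y^*$ and $W^*$ are the maximal torus and Weyl group of ${\rm Spin}_{2n+1}$, with $\alpha_n$ a short root, and $\delta Y$ is defined by $\alpha_n(t) = q$. Given $t$ and $w$ as in (\ref{star}), the short root $\beta = w^{-1}\alpha_n$ satisfies $\beta(t) = q$, so $\beta \neq -\alpha_n$. If $\beta = \alpha_n$, then $w \in W$. Otherwise $\beta - \alpha_n$ is a long root which is trivial on $t$. Its reflection $r$ fixes $t$ and exchanges $\beta$ with $\alpha_n$. Then $wr \in W$ and $wr(t) = w(t)$.

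For unramified ${}^2\!D_n$, we have $Y^* = (\CC^\times)^{n-1}$, and $W^*$ permutes and inverts the coordinates. The points of $\delta Y$ are
$$
t = (q^{1/2}z_1,\, q^{-1/2}z_1,\, \dots,\, q^{1/2}z_m,\, q^{-1/2}z_m), \qquad m = \lfloor (n-1)/2 \rfloor,
$$
with a further coordinate $\pm q$ if $n$ is even. The group $W$ permutes and inverts the $z_i$. The sign is determined by the parity of the number of coordinates of $t$ that are positive real numbers, so it depends only on the $W^*$-orbit of $t$. As in (\ref{power}), the sums $\sum_j (t_j^k + t_j^{-k})$ then determine the sums $\sum_i (z_i^k + z_i^{-k})$, and hence the $W$-orbit of $t$.

\subsection{Cases where $s$ is not injective} \label{bad}
Consider the following table, whose last three columns are explained below.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c|l}
$\hG$ & $\Delta_M$ & $j$ & $O$ & $\lambda$ \\ \hline
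$C_n$, $n \geq 2$ & $n$ & $n$ & $1, n-1$ & $\frac12 \alpha_n$ \\
$B_n$, $n \geq 3$ & odd $i$ & $1$ & $2$ & $\frac12 \sum_{i \text{ odd}} \alpha_i$ \\
$D_n$, $n \geq 4$ & $n-1, n$ & $n$ & $2, n-2$ & $\frac12(\alpha_{n-1} + \alpha_n)$ \\
$D_n$, $n \geq 4$ even & odd $i$ & $1$ & $2$ & $\frac12 \sum_{i \text{ odd}} \alpha_i$ \\
$D_n$, $n \geq 5$ odd & odd $i$, $n-1$ & $1$ & $2$ & $\frac12 \sum_{i \text{ odd}} \alpha_i - \frac14(\alpha_{n-1} + \alpha_n)$ \\
$E_6$ & $1,3,5,6$ & $1$ & $4$ & $\frac13(\alpha_1 - \alpha_3 + \alpha_5 - \alpha_6)$ \\
$E_7$ & $2,5,7$ & $7$ & $4$ & $\frac12(\alpha_2 + \alpha_5 + \alpha_7)$
\end{tabular}
\end{center}
For ramified ${}^2\!A_{2n-1}$ (resp.~${}^2\!D_n$), the group $Y^* = \hT^\Gamma$ is the maximal torus of ${\rm Sp}_{2n} \subset {\rm SL}_{2n}$ (resp.~${\rm Spin}_{2n-1} \subset {\rm Spin}_{2n}$), and the triple $(Y^*, W^*, \delta Y)$ is that of the row $C_n$ (resp.~$B_{n-1}$). So we may assume that $\Gamma$ acts trivially. Then $Y = Z(\hM) = Z(\hG) Y^\circ$, and so $W$ preserves each component of $\delta Y$. It suffices to find two $\hW$-conjugate points in different components.

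Let $\widetilde\Delta = \Delta \cup \{\alpha_0\}$, where $\alpha_0$ is the lowest root; this set indexes the vertices of the fundamental alcove in $X_*(\hT) \otimes \mathbb R$. In each row the fundamental coweight $\varpi_j^\vee$ is minuscule. Hence there is a $w \in \hW$ such that $y \mapsto w(y) + \varpi_j^\vee$ preserves the alcove, and this map permutes the vertices as $w$ permutes $\widetilde\Delta$ \cite[VI.2.3]{Bou}. From the plates of \cite{Bou} one reads that
\begin{itemize}
\item $O$ is a $w$-orbit in $\widetilde\Delta$ which does not meet $\Delta_M$;
\item $\lambda$ is a weight lying in $\mathbb Q\Delta_M$, and $\langle \lambda, \varpi_j^\vee \rangle \notin \mathbb Z$.
\end{itemize}

Let $y$ be the barycenter of the vertices indexed by $O$. Then $w(y) = y - \varpi_j^\vee$, and $\alpha(y) = 0$ for $\alpha \in \Delta_M$. The set $\widetilde\Delta \smallsetminus O$ is linearly independent and $w$-stable, so by averaging there is a $w$-fixed vector $\xi$ on which all its members take the value $1$. Put
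$$
t = \exp\big(2\pi \sqrt{-1}\, y + (\log q)\, \xi\big), \qquad c = \exp\big(-2\pi \sqrt{-1}\, \varpi_j^\vee\big) \in Z(\hG).
$$
Then $\alpha(t) = q$ for $\alpha \in \Delta_M$, so both $t$ and $w(t) = ct$ lie in $\delta Y$. The character $\lambda$ is trivial on $Y^\circ$ but not on $c$. Thus $t$ and $w(t)$ lie in different components, and (\ref{star}) fails. \qed

\begin{Remark}
Injectivity can fail even when $Y$ is connected. For the non-split inner form of ${\rm Spin}_7$ we have $\hG = {\rm Sp}_6/\{\pm 1\}$, $Y = \{(a,b,1)\}$ and $\delta = (1,1,q^{1/2})$, and $W$ permutes and inverts $a$ and $b$. The points $(1,-q^{1/2},1)$ and $(-1,-q^{1/2},1)$ are not $W$-conjugate, but they have the same image under $\tau$.
\end{Remark}

\section{Relation with the local Langlands correspondence} \label{LLC_sec}

Suppose that Weil--Deligne parameters $\varphi_\pi$ are given for the representations of $G(F)$ and $M(F)$ under consideration, with the following properties.
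\begin{enumerate}
\item[(L1)] (Induction.) If $\pi$ is a subquotient of $i_P^G(\chi_z)$, then the restrictions of $\varphi_\pi$ and $\varphi_{\chi_z}$ to the Weil group are $\hG$-conjugate.
\item[(L2)] (Twisting.) Twisting a representation of $M(F)$ by $\chi_z$ multiplies the value of its parameter at $\Phi$ by $z$, up to $\hM$-conjugacy.
\item[(L3)] (Steinberg.) The parameter of the Steinberg representation of $M(F)$ comes from the principal ${\rm SL}_2$ in $\hM$, so that its value at $\Phi$ is $\hM$-conjugate to $\delta \rtimes \Phi$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main_thm}, part {\rm (C)}]
Since $M$ has no proper $F$-parabolic subgroup, its Steinberg representation is the trivial one. By (L3) and (L2), $\varphi_{\chi_z}(\Phi)$ is conjugate to $\delta z \rtimes \Phi$. Now apply (L1).
\end{proof}

This is the argument given in \cite[$\S13$]{H15} for inner forms of ${\rm GL}_n$. For those groups $M(F) = (D^\times)^m$, and (L2) and (L3) hold because the Jacquet--Langlands correspondence commutes with twisting and sends the trivial representation of $D^\times$ to the Steinberg representation. Property (L1) is part of the hypothesis LLC+ assumed there. So we also recover \cite[Thm.~1.2]{H15}.

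\begin{Remark}
In Example \ref{SO5} we have $\hG^I = \hG$, so the equality in (C) determines $s$. Therefore, for a correspondence satisfying (L1)--(L3), no other definition of $s$ can satisfy both (C) and the original form of (A).
\end{Remark}

\end{document}
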